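\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Optimal convergence to $N$-waves]{On the optimal convergence to $N$-waves for a subcritical convection-diffusion equation with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t+|u|^{q-1}u_x=Lu$, $1<q<2$, where $L$ is a nonlocal diffusion with an arbitrary even L\'evy kernel $J$. We prove that a solution with nonzero mass approaches the $N$-wave if and only if $\int_{|z|>R}J=o(R^{-q})$. We also find the speed of this convergence. For changing sign solutions it involves the anomalous power $t^{-\kappa/(q(1+\kappa))}$, where $(q-1)\kappa^q+q\kappa^{q-1}=1$. Below a threshold $q_*\approx1.723$ this power is attained even by compactly supported kernels and data. The rates are optimal, logarithms included, for every $q\neq q_*$. The proofs use barriers for the primitive of the solution.
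\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide for which kernels, and how fast, the solutions of
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
u_t+|u|^{q-1}u_x=Lu,& x\in \rr,\ t>0,\\[6pt]
u(0)=\varphi\in L^1(\rr),
\end{array}
\right.
\end{equation}
approach an $N$-wave. Here $1<q<2$ and
\[
(Lu)(x)=\frac12\int_\rr\big(u(x+z)+u(x-z)-2u(x)\big)J(z)\,dz .
\]
Our only standing assumption is that $J$ is even and nonnegative, with
$0<\int_\rr\min\{1,z^2\}J\,dz<\infty$. This covers the operators $J\ast u-u$ with $J$ of mass one, as well as the fractional Laplacians.

We write $f(u)=|u|^{q-1}u/q$, $q'=q/(q-1)$ and $M=\int_\rr\varphi$. The $N$-wave $w_M$ is the entropy solution of $w_t+f(w)_x=0$ with datum $M\delta_0$, see \cite{LP}. For $M>0$,
\[
w_M(t,x)=(x/t)^{\frac1{q-1}}\,{\bf 1}_{\{0<x<r_M(t)\}},\qquad r_M(t)=(q'M)^{1/q'}t^{1/q},
\]
and $w_{-M}=-w_M$. We measure the error, and the tails of the kernel and of the datum, by
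\[
E_p(t)=t^{\frac{p-1}q}\|u(t)-w_M(t)\|^p_{L^p(\rr)},\qquad
T(R)=\int_{|z|>R}J\,dz,\qquad \eta(R)=\int_{|x|>R}|\varphi|\,dx .
\]

Escobedo, V\'azquez and Zuazua \cite{EVZ} proved that $E_p(t)\to0$ when the diffusion is $u_{xx}$. Cazacu, Ignat and Pazoto \cite[Theorem 1.3]{CIP} proved it for \eqref{eq} when $J\in L^1(\rr,1+|x|^2)$ and $M\ne0$. Our first result replaces their hypothesis by a necessary and sufficient one.

\begin{theorem}\label{criterion}
Let $1<q<2$, $1\le p<\infty$, and let $\varphi\in L^1(\rr)$ have mass $M\neq0$. The entropy solution of \eqref{eq} satisfies $\lim_{t\to\infty}E_p(t)=0$ if and only if
\begin{equation}\label{T}
\lim_{R\to\infty}R^qT(R)=0.
\end{equation}
\end{theorem}

For example, a kernel that behaves like $|z|^{-1-q}/\log|z|$ at infinity is admissible, although its moment of order $q$ is infinite. A kernel that behaves like $|z|^{-1-q}$ is not.

The proof gives an explicit bound on $E_p$ for every admissible kernel and every datum (Theorem \ref{general}). To read off rates from it, suppose that for some $b>0$
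\begin{equation}\label{Hb}
\eta(R)+R^qT(R)\le CR^{-b},\qquad R\ge1.
\end{equation}
If $J$ has a second moment and $\varphi$ has compact support, one can take $b=2-q$. Set
\[
b_*=\frac{2-q}{q-1},\qquad
\RR_b(t)=\left\{
\begin{array}{ll}
t^{-\frac{b}{q(1+b)}},& b<b_*,\\[4pt]
t^{-\frac{2-q}q}\log t,& b\ge b_*.
\end{array}\right.
\]
Nonnegative solutions are the starting point.

\begin{theorem}\label{positive}
Let $1<q<2$, $1\le p<\infty$, $\varphi\ge0$, $M>0$, and assume \eqref{Hb}. Then $E_p(t)\le C\RR_b(t)$ for large $t$. If $b\ge b_*$, then also $E_p(t)\ge c\RR_b(t)$ for large $t$. If $b<b_*$, this lower bound holds whenever
\begin{equation}\label{exact}
\liminf_{R\to\infty}R^{q+b}T(R)>0\qquad\text{or}\qquad\liminf_{R\to\infty}R^b\int_{-\infty}^{-R}\varphi\,dx>0 .
\end{equation}
\end{theorem}

Changing sign solutions can be much slower. Let $\kappa=\kappa(q)$ be the root in $(0,1)$ of
\begin{equation}\label{kappa}
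(q-1)\kappa^q+q\kappa^{q-1}=1 .
\end{equation}
The left side equals $2b_*^{q-1}$ at $b_*$. Hence $\kappa-b_*$ has the sign of $q-q_*$, where $q_*\approx1.723$ is the only root in $(1,2)$ of $2(2-q)^{q-1}=(q-1)^{q-1}$. Our main result is the following.

\begin{theorem}\label{main}
Let $1<q<2$, $1\le p<\infty$ and $M\ne0$.

{\rm (i)} If \eqref{Hb} holds, then for large $t$
\begin{equation}\label{rates}
E_p(t)\le C\left\{
\begin{array}{ll}
\RR_b(t),& \kappa>\min\{b,b_*\},\\[4pt]
\RR_b(t)\log t,& \kappa=\min\{b,b_*\},\\[4pt]
t^{-\frac{\kappa}{q(1+\kappa)}},& \kappa<\min\{b,b_*\}.
\end{array}\right.
\end{equation}

{\rm (ii)} Let $q<q_*$ and let $J$ have compact support. There is a bounded, compactly supported datum of mass $M$ for which
\[
E_p(t)\asymp t^{-\frac{\kappa}{q(1+\kappa)}}\qquad\text{as }t\to\infty.
\]
There is also a datum of mass $M$, satisfying \eqref{Hb} with $b=\kappa$, for which $E_p(t)\asymp\RR_\kappa(t)\log t$. In both cases $\|\varphi\|_{L^1(\rr)}-|M|$ can be taken arbitrarily small.
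\end{theorem}

By Theorem \ref{positive} and part (ii), estimate \eqref{rates} is optimal in the class \eqref{Hb} for all $p$, $b$ and $q$, with one exception. When $q=q_*$ and $b\ge\kappa$ our upper and lower bounds differ by a factor $\log t$, and we do not know the exact order. As an illustration take $q=3/2$, with $J$ and $\varphi$ compactly supported. The $L^1$ error of every nonnegative solution is of order $t^{-1/3}\log t$, while an arbitrarily small negative part can raise it to $t^{-0.174\dots}$.

The heuristic reason is as follows. By \eqref{kappa}, the chord of $f$ between $-a$ and $\kappa a$ is tangent to $f$ at $\kappa a$. A negative wave travelling behind the positive one therefore ends in a contact discontinuity, located at $x\approx t^\theta$ with $\theta=\kappa^{q-1}$. The characteristics that leave this discontinuity carry a defect of mass to the leading shock and displace it.

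Let us compare these statements with earlier work. After \cite{CIP}, convergence to $w_M$ was proved for the fractional Laplacian of order $\alpha\in(q,2)$ by Ignat and Stan \cite{IS}, for nonnegative data. They note that the method of \cite{CIP} should handle changes of sign. Riesz--Feller operators are treated in \cite{CD}, and stable operators in several dimensions in \cite{EIQ}. These results rest on scaling and compactness and give no rate. For conservation laws without diffusion, rates were obtained in \cite{Kim03,DE,Kim08}, and we borrow from \cite{Kim08} the idea of deriving them by comparison of primitives. The role of contact discontinuities for inviscid fluxes with an inflection point is classical \cite{Daf,Zum}. The ratio $\kappa$ also appears in the profiles found for nonintegrable data in \cite{DIQ}. The logarithm in $\RR_b$ is an analogue of the $\eps\log\eps$ vanishing viscosity rate for convex Hamilton--Jacobi equations \cite{ChD}. The main external ingredient of our proofs is the Oleinik estimate of \cite{CIP}.

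Section \ref{sec.entropy} collects known facts on entropy solutions and fixes the notation. Section \ref{sec.barriers} contains the comparison principle and a barrier for shocks. Theorem \ref{positive} is proved in Section \ref{sec.positive}. In Section \ref{sec.sign} we prove the sufficiency of \eqref{T} and Theorem \ref{main}(i). The necessity of \eqref{T} and Theorem \ref{main}(ii) are proved in Section \ref{sec.optimal}.

\section{Entropy solutions}\label{sec.entropy}

\subsection{Known results}
For $\varphi\in L^1\cap BV$, problem \eqref{eq} has a unique entropy solution $u\in C([0,\infty),L^1(\rr))$, and the solution map is an $L^1$ contraction; see \cite{CJ} and \cite[Theorem 2.2]{ACJ}. For $\varphi\in L^1(\rr)$ the entropy solution is defined by continuous extension. It coincides with that of \cite{CIP} for the kernels considered there.

Let $L_n$ be the operator with kernel $J{\bf 1}_{\{1/n<|z|<n\}}$. By \cite[Theorem 3.4]{ACJ} and contraction, the solutions for $L_n$ converge to $u$ in $L^1$, locally uniformly in time. By \cite[Theorem 2.2]{CIP}, each of them is a vanishing viscosity limit in the same topology. Hence there are $\mu_n\downarrow0$ such that the solutions of
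\begin{equation}\label{approx}
\partial_tu_n+f(u_n)_x=L_nu_n+\mu_n\partial_{xx}u_n,\qquad u_n(0)=\varphi,
\end{equation}
converge to $u$ in $C([0,t],L^1(\rr))$ for every $t$. They belong to $C((0,\infty),H^2(\rr))$.

Put $N=\|\varphi\|_{L^1(\rr)}$. The following properties are proved for \eqref{approx} in \cite[Section 3.2 and Lemma 4.1]{CIP}, and they pass to the limit. Mass is conserved, $\|(u-\bar u)^+(t)\|_{L^1(\rr)}$ is nonincreasing for any two solutions $u,\bar u$, and
\begin{gather}
\|u(t)\|_{L^\infty(\rr)}\le(q'N/t)^{1/q},\label{sup}\\
(u^{q-1})_x(t)\le1/t\quad\text{in }\mathcal D'(\rr),\quad\text{if }\varphi\ge0.\label{oleinik}
\end{gather}
From \eqref{approx} we also get, for $\psi\in C^2_b(\rr)$ and $0<s<t$,
\begin{equation}\label{weak}
\int_\rr u(t)\psi-\int_\rr u(s)\psi=\int_s^t\!\!\int_\rr\big(f(u)\psi'+uL\psi\big).
\end{equation}

Since $f$ is odd, $-u$ is a solution too, so we assume from now on that $M>0$ and write $r=r_M$. We denote by $\tilde u$ the solution with datum $|\varphi|$. Thus $|u|\le\tilde u$. By \eqref{sup} and H\"older's inequality, for every bounded interval $I$,
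\begin{equation}\label{holder}
\Big(\frac{t^{1/q}}{|I|}\Big)^{p-1}\Big|\int_I(u-w_M)(t)\Big|^p\le E_p(t)\le CE_1(t).
\end{equation}
Positive constants $c,C$ may depend on $q,J,\varphi,p$. We write $A\asymp B$ if $cB\le A\le CB$.

\subsection{Notation}
Let $U(t,x)=\int_{-\infty}^xu(t,y)\,dy$, and define $\tilde U$ in the same way. Then $|U|\le\tilde U\le N$. The primitive of $w_M$ is $\min\{M,F\}$, where
\[
F(t,x)=\max_{a\ge0}\{ax-tf(a)\}=\frac{(x^+)^{q'}}{q't^{q'-1}} .
\]
As $q'>2$, the function $F$ is of class $C^2$, and
\[
F_t+f(F_x)=0,\qquad F=\frac{tF_x^q}{q'},\qquad F_{xx}=\frac{F_x^{2-q}}{(q-1)t}.
\]
We shall often use that
\begin{equation}\label{top}
ar_m(t)-tf(a)=m\qquad\text{if }t=q'ma^{-q}.
\end{equation}

For $j\in\{2,q'\}$ define
\[
\eps_j(\la)=\la^q\int_\rr\min\{1,|z/\la|^j\}J(z)\,dz=j\la^{q-j}\int_0^\la R^{j-1}T(R)\,dR,\qquad\eps=\eps_2 .
\]
The function $\la^{-q}\eps_j$ is nonincreasing, $\la^{j-q}\eps_j$ is nondecreasing, and $\la^qT(\la)\le\eps_{q'}(\la)\le\eps(\la)$. Condition \eqref{T} is equivalent to $\eps(\la)\to0$ as $\la\to\infty$. Our errors will be expressed through
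\begin{align*}
\zeta(\la)&=\eps(\la)+\eta(M\la/16),\\
\delta(\la)&=\eps(\la)\log\Big(e+\frac1{\eps(\la)}\Big)+\inf_{R>0}\Big\{\frac R\la+\eta(R)+\int_{\min\{R,2\la\}}^{2\la}\eps_{q'}(\rho)\frac{d\rho}\rho\Big\}.
\end{align*}

\begin{lemma}\label{delta}
Assume \eqref{T}. Then $\delta$ is continuous, $\delta(\la')\asymp\delta(\la)$ for $\la\le\la'\le2\la$, and $\delta(\la)\to0$ as $\la\to\infty$. For large $\la$ we have $\zeta(\la)\le\delta(\la)$ and
\begin{equation}\label{R}
\eta(R)+R^qT(R)+\int_R^{2\la}\eps_{q'}(\rho)\frac{d\rho}\rho\le C\delta(\la),\qquad\text{where }R=\la\delta(\la).
\end{equation}
Under \eqref{Hb}, $\delta(\la)=O(\RR_b(\la^q))$ and $\zeta(\la)=o(\RR_b(\la^q))$.
\end{lemma}

\begin{proof}
Each of the two terms of $\delta$ is nondecreasing after multiplication by $\la$. When $\la$ is replaced by $\la'\in[\la,2\la]$, the first grows at most by the factor $2^q$, and the second at most by the amount $C\eps(\la)\log(\la'/\la)$. This gives the first two claims. Taking $R=\gamma\la$ gives $\limsup\delta\le\gamma$ for every $\gamma>0$.

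Almost minimizing values of $R$ are smaller than $\la\delta(\la)$. So the sum of the first and third terms in \eqref{R} does not exceed the infimum, and $\zeta\le\delta$ once $\delta\le M/16$. The second term in \eqref{R} is at most $C\int_R^{2R}\eps_{q'}\,d\rho/\rho$.

Under \eqref{Hb} we may suppose $b\le b_*$. Since $b_*<q'-q$, we have $\eps_{q'}(\rho)\le C\rho^{-b}$ for $\rho\ge1$. The choice $R=\la^{1/(1+b)}$ bounds the infimum by $C\la^{-b/(1+b)}$. If $b<b_*$, then $\zeta(\la)\le C\la^{-\min\{b,2-q\}}\log\la$ and $\min\{b,2-q\}>b/(1+b)$. If $b=b_*$, then $b>2-q=b/(1+b)$ and $\zeta(\la)\le C\la^{q-2}$. The last claim follows in both cases.
\end{proof}

\section{Barrier estimates}\label{sec.barriers}

In Sections \ref{sec.barriers}--\ref{sec.sign} we assume \eqref{T}.

\subsection{Comparison principle for the primitive}
It is important below that a barrier has to be tested only where it would lie on the wrong side of $U$.

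\begin{lemma}\label{comparison}
Let $0\le t_1<t_2$, and let $V$ be bounded and continuous on $[t_1,t_2]\times\rr$, with $V(t_1)\le U(t_1)$. Suppose that on the set $\{V>U\}$ the function $V$ is of class $C^{1,2}$, $V_x$ is bounded and $V_t+f(V_x)\le LV$. Then $V\le U$. The same holds with all the inequalities involving $V$ reversed.
\end{lemma}

\begin{proof}
The primitives $U_n$ of the solutions of \eqref{approx} converge uniformly to $U$. They are classical solutions of $\partial_tU_n+f(\partial_xU_n)=L_nU_n+\mu_n\partial_{xx}U_n$ for $t>0$. Let $\chi(x)=\sqrt{1+x^2}$. By \eqref{T}, $\int_{|z|>1}|z|J<\infty$, so $L\chi$ is bounded.

If the claim fails, there is $\gamma>0$ such that $V-U-\gamma(t-t_1)-\beta\chi$ has a positive maximum for all small $\beta>0$. Replace $U$ by $U_n$ in this expression. Along a subsequence, the maximum points converge to a point of $\{V>U\}$, at which necessarily $t>t_1$. At the maximum points,
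\begin{gather*}
\partial_tU_n\le V_t-\gamma,\qquad\partial_xU_n=V_x-\beta\chi',\\
\partial_{xx}U_n\ge V_{xx}-\beta\chi'',\qquad L_nU_n\ge L_n(V-\beta\chi).
\end{gather*}
In the limit, $V_t-\gamma+f(V_x-\beta\chi')\ge LV-\beta L\chi$. Hence $\gamma\le C\beta$, which is false for small $\beta$. For the reversed statement consider $-u$ and $-V$.
\end{proof}

To truncate barriers we fix a function $\Psi\in C^2_b(\rr)$ with
\[
0<\Psi'\le1,\qquad\Psi\le M/2,\qquad\Psi(y)=y\quad\text{for }-N\le y\le M/4 .
\]
Then $\min\{M/4,y\}\le\Psi(y)\le\max\{-N,y\}$. If $V=\Psi(\ell)$ and $\ell_x\ge0$, then
\begin{equation}\label{chain}
V_t+f(V_x)\le\Psi'(\ell)\big(\ell_t+f(\ell_x)\big).
\end{equation}

\subsection{Propagation of shocks}
The next lemma shows that the diffusion moves only a mass $O(\eps)$ across a shock.

\begin{lemma}\label{shock}
Let $a>0$, $s\ge0$ and $m,h\in\rr$. If $U(s,x)\ge\min\{m,ax-sf(a)+h\}$ for all $x$, then for all $t\ge s$ and all $x$
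\[
U(t,x)\ge\min\{m,ax-tf(a)+h\}-C(q)\big(1+Na^qt\big)\eps(1/a).
\]
\end{lemma}

\begin{proof}
Write $\eps=\eps(1/a)$ and $j(z)=a^{-q-1}J(z/a){\bf 1}_{\{|z|\le1\}}$, so that $\int z^2j\le\eps$. We first construct $S\in C^2(\rr)$ with $0<S'<1$, $-C\eps\le S(y)-\min\{0,y\}\le0$ and
\begin{equation}\label{profile}
\frac12\int_\rr\big(2S(y)-S(y+z)-S(y-z)\big)j(z)\,dz\le\frac{S'(y)-S'(y)^q}q .
\end{equation}
Let $A\ge1$ and $\rho_0=A^2\eps$. The measure $Azj(z){\bf 1}_{\{z>\rho_0/2\}}dz$ has mass at most $1/A$. Take its image under $z\mapsto2z$ and add an atom at $\rho_0$ to obtain a probability measure $\pi$ on $[\rho_0,\infty)$. Then $\int\rho\,d\pi\le(A+A^2)\eps$. Define
\[
S(y)=\min\{0,y\}-\int\frac{\rho^2\,d\pi(\rho)}{2(\rho+|y|)} .
\]
This function is $C^2$ and has the required bounds, and
\[
g(y):=\min\{S',1-S'\}(y)=\int\frac{\rho^2\,d\pi(\rho)}{2(\rho+|y|)^2},\qquad S''(y)=-\int\frac{\rho^2\,d\pi(\rho)}{(\rho+|y|)^3}.
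\]
Put $d=(\rho_0+|y|)/2$. On $[y-d,y+d]$ we have $|S''|\le16g(y)/\rho_0$, so the set $|z|\le d$ contributes at most $8g(y)/A^2$ to the left side of \eqref{profile}. The set $|z|>d$ contributes at most $\int_d^\infty zj\,dz$. This is at most $8g(y)/A$, because the integrand defining $g(y)$ exceeds $1/8$ when $\rho=2z>|y|$. By concavity, $S'-(S')^q\ge(1-2^{1-q})g$. Thus \eqref{profile} holds for $A=A(q)$ large.

Now take
\[
V=\max\big\{-N,\ m+S(ax-tf(a)+h-m)\big\}-2NT(1/a)(t-s).
\]
Then $V(s)\le U(s)$. The hypothesis forces $m\le N$, so the oscillation of $V(t)$ is at most $2N$. Where $V>U$ the maximum is attained by its second entry, and
\[
V_t+f(V_x)=-f(a)\big(S'-(S')^q\big)-2NT(1/a)\le LV .
\]
Here \eqref{profile} handles the jumps $|z|\le1/a$, and the oscillation bound handles the others. Lemma \ref{comparison} and $T(1/a)\le a^q\eps$ complete the proof.
\end{proof}

Let $\bar u$ be a nonnegative solution of mass $m$, and let $R\ge0$. The primitive of $\bar u(0)$ lies above $\min\{m-\int_R^\infty\bar u(0),\,a(x-R)\}$. Hence, for every $a>0$,
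\begin{equation}\label{tail}
\int_x^\infty\bar u(t)\le\int_R^\infty\bar u(0)+\big(m+aR+tf(a)-ax\big)^++C(q)(1+ma^qt)\eps(1/a).
\end{equation}
Taking $\bar u=\tilde u$, $R=M\la/16$, $x=2R$ and $a=2N/R$, we find $c_1\in(0,M)$ such that
\begin{equation}\label{early}
\int_{M\la/8}^\infty\tilde u(s)\le C\zeta(\la),\qquad0\le s\le c_1\la^q .
\end{equation}
This lets us carry information from the region near the origin to the leading shock.

\begin{lemma}\label{transport}
Let $a>0$, $0\le s\le c_1a^{-q}$ and $h\le M/8$. Suppose that
\begin{equation}\label{line}
U(s,x)\ge\min\{M/4,\ ax-sf(a)+h\},\qquad x\in\rr .
\end{equation}
Then, at time $t=q'Ma^{-q}$,
\[
U(t,x)\ge M+\min\{0,\ a(x-r(t))+h\}-C\zeta(1/a),\qquad x\in\rr .
\]
\end{lemma}

\begin{proof}
For $x\le M/(8a)$ the minimum in \eqref{line} equals its second entry. For $x\ge M/(8a)$ we have $U(s,x)\ge M-C\zeta(1/a)$ by \eqref{early}. Apply Lemma \ref{shock} with $m=M-C\zeta(1/a)$ and use \eqref{top}.
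\end{proof}

\section{Nonnegative solutions}\label{sec.positive}

We begin with an upper bound for $\tilde U$. In Section \ref{sec.sign} it will be needed far behind the shock, so we state it at the point where $F_x=1/\la$ and to its left.

\begin{proposition}\label{upper}
For every $K>0$ there is $C$ such that, for all large $\la$,
\[
\tilde U(t,x)\le F(t,x)+C\delta(\la)\qquad\text{if }\ \la^q\delta(\la)\le t\le K\la^q,\quad x\le t\la^{1-q}.
\]
\end{proposition}

\begin{proof}
Write $\delta=\delta(\la)<1$ and $R=\la\delta$.

\step{Step I. Times up to $R^q$.} We combine a truncation of the jumps with an exponential weight, as in the Fuk--Nagaev inequalities \cite{FN}. Define $\beta>0$ by $e^{-\beta}=\delta^{q-1}$. Then $\eps(R)\le\delta^{q-2}\eps(\la)\le e^{-\beta}$, and therefore
\[
\int_{|z|\le R}\big(\cosh(\beta z/R)-1\big)J\,dz\le e^\beta R^{-2}\int_{|z|\le R}z^2J\,dz\le R^{-q}.
\]
Consider
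\[
V=\eta(R)+NT(R)t+N\min\big\{1,\exp\big(\beta(x+R)/R+t/R^q\big)\big\}.
\]
We have $V(0)\ge\tilde U(0)$. Where $V<\tilde U$ the minimum is attained by the exponential, so $V_t\ge LV$ and $f(V_x)\ge0$. By Lemma \ref{comparison} and \eqref{R},
\[
g_0:=\tilde U(R^q,-q'R)\le\eta(R)+NR^qT(R)+eN\delta\le C\delta .
\]

\step{Step II. Later times.} For $R^q\le t\le K\la^q$ take
\[
V=\min\{N,F(t,y)\}+g_0+g(t),\qquad y=x+q'R+r_N(R^q)+\la g(t),
\]
where $g(R^q)=0$ and $g'(t)=A\big(\eps(\la)+\eps_{q'}(t^{1/q})\big)/t$. Since $\tilde U$ is nondecreasing in $x$, $V(R^q)\ge\tilde U(R^q)$. Where $V<\tilde U$ we have $F(t,y)<N$ and, with $v=F_x(t,y)$,
\[
V_t+f(V_x)=g'(t)(1+\la v).
\]
At such a point the second difference of $V$ with step $z$ is at most $2N$. It is also at most
\[
z^2F_{xx}(t,y+|z|)\le Cz^2v^{2-q}/t+C|z/t^{1/q}|^{q'} .
\]
We use the first bound for $|z|>t^{1/q}$ and the second otherwise. As $\int_{|z|\le t^{1/q}}z^2J\le C\la^{2-q}\eps(\la)$,
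\[
LV\le\frac Ct\Big(\eps(\la)(\la v)^{2-q}+\eps_{q'}(t^{1/q})\Big)\le g'(t)(1+\la v)
\]
if $A$ is large. Hence $\tilde U\le V$.

Since $\delta\ge\eps(\la)$, we have $\log(t/R^q)\le C\log(e+1/\eps(\la))$. With \eqref{R} this gives $g(t)\le C\delta$, and so $0\le y-x\le C\la\delta$. For $t$ and $x$ as in the statement, $t\ge R^q$ and $y\le Ct\la^{1-q}$. Thus $F_x(t,y)\le C/\la$ and $F(t,y)\le F(t,x)+C\delta$.
\end{proof}

The Oleinik estimate converts this into an $L^1$ bound.

\begin{proposition}\label{L1}
For large $t$,
\begin{equation}\label{onesided}
\int_\rr(\tilde u-F_x)^+(t)+\int_{r_N(t)}^\infty\tilde u(t)\le C\delta(t^{1/q}).
\end{equation}
Consequently $\|\tilde u(t)-w_N(t)\|_{L^1(\rr)}\le C\delta(t^{1/q})$.
\end{proposition}

\begin{proof}
Define $\la$ by $t=q'N\la^q$, so that $r_N(t)=t\la^{1-q}$. Proposition \ref{upper} gives $\tilde U-F\le C\delta(\la)$ for $x\le r_N(t)$, and $\tilde U\le N\le F$ for larger $x$. By \eqref{oleinik}, $\tilde u^{q-1}-x/t$ is nonincreasing in $x$. So there is $x_*\ge0$ with $\tilde u\ge F_x$ on $(-\infty,x_*)$ and $\tilde u\le F_x$ on $(x_*,\infty)$. The first integral therefore equals $(\tilde U-F)(t,x_*)\le C\delta(\la)$.

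For the second integral use \eqref{tail} with $a=1/\la$ and $R=\la\delta(\la)$, together with \eqref{top} and \eqref{R}. Finally, $\|\tilde u-w_N\|_{L^1(\rr)}=2\int(\tilde u-w_N)^+$ because the masses agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Here $u=\tilde u$. The upper bound follows from Proposition \ref{L1}, Lemma \ref{delta} and \eqref{holder}. We turn to the lower bounds.

\step{Step I. Reduction.} It suffices to prove, for every small $a$, that \eqref{line} holds with some $s\le c_1a^{-q}$ and some $h\asymp\RR_b(a^{-q})$. Indeed, let $t=q'Ma^{-q}$ and $I=(r(t)-h/a,r(t))$. Lemmas \ref{transport} and \ref{delta} give $\int_Iu(t)\le C\zeta(1/a)=o(h)$, while $\int_Iw_M(t)\ge h/2$. By \eqref{holder}, $E_p(t)\ge ch$.

\step{Step II. The case $b<b_*$.} By \eqref{early} there is $A$ such that, for large $R$, $U(s,x)\ge M/4$ whenever $x\ge AR$ and $s\le2R^q$. We claim that
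\begin{equation}\label{left}
U(s,-R)\ge c_2R^{-b}\qquad\text{for some }s\in[0,2R^q].
\end{equation}
Under the second condition in \eqref{exact} take $s=0$. Under the first, let $y$ be the maximum of $U(s,-R)$ over $R^q\le s\le2R^q$. We may assume $y\le M/8$. Take $\psi=\psi_0(x/R)$, where $\psi_0$ is smooth, $0\le\psi_0\le1$, $\psi_0=1$ on $(-\infty,-2]$ and $\psi_0=0$ on $[-1,\infty)$.

For $x\le-R$ and $s\ge R^q$, \eqref{sup} gives $|f(u)\psi'+uL\psi|\le CR^{-q}u$. For $x\ge-R$ we have $L\psi\ge0$, and $L\psi\ge\frac12T((A+2)R)$ on $[-R,AR]$. This interval carries mass at least $M/8$. So \eqref{weak} on $[R^q,2R^q]$ yields
\[
y\ge\frac M{16}R^qT((A+2)R)-Cy,
\]
which proves \eqref{left}.

Let $a=c_2R^{-1-b}/(1+A)$. Considering separately $x\le-R$, $-R\le x\le AR$ and $x\ge AR$, we get $U(s,x)\ge\min\{M/4,a(x+R)\}$. Thus \eqref{line} holds with $h=aR\asymp a^{b/(1+b)}$.

\step{Step III. The case $b\ge b_*$.} Now $\int z^2J<\infty$. Let $\tau$ be large and suppose that $y\le C\tau^{1/q}$. We claim that, with $v=F_x(\tau,y)$,
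\begin{equation}\label{gain}
L[\Psi(F(\tau,\cdot))](y)\ge c_0\,v^{2-q}/\tau-C_0\,\tau^{1-2/q}v^q .
\end{equation}
Suppose first that $F(\tau,y)\le M/8$. Then $\Psi(F)=F$ within a distance $c\tau^{1/q}$ of $y$. For steps $|z|\le c\tau^{1/q}$ the second difference is at least $\frac12z^2F_{xx}(\tau,y)$, since $F_{xx}$ is nonnegative and nondecreasing. For larger steps it is at least $-2F(\tau,y)=-2\tau v^q/q'$, and $T(c\tau^{1/q})\le C\tau^{-2/q}$. This gives \eqref{gain}. If $F(\tau,y)\ge M/8$, then $v\asymp\tau^{-1/q}$ and the left side is $O(\tau^{-2/q})$, so \eqref{gain} holds for $C_0$ large.

For $t\ge t_0$ and $\la^{2q-2}\ge t_0$ define $V=\Psi(F(\tau,y))$, where
\begin{gather*}
g(t)=\gamma\la^{q-2}\log^+(t\la^{2-2q}),\qquad y=x-r(t_0)+\la g(t),\\
\tau=t+At^{2-2/q}+q\la^qg(t).
\end{gather*}
Here $\gamma\le1$ is small, $A$ is large, and $t_0$ is then chosen large. Note that $\la^qg\le t$ and $\la g\le\sqrt t$. In particular $t\le\tau\le4t$.

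By Proposition \ref{L1}, $U\ge M/2\ge V$ for $x\ge r(t)$. Also $V(t_0,x)=0$ for $x\le r(t_0)$, so $V(t_0)\le U(t_0)$. For $x\le r(t)$ we have $y\le r(t)+\sqrt t$, so \eqref{gain} applies with constants independent of $\gamma$, $A$ and $\la$. By \eqref{chain} and the inequality $\la v-(\la v)^q\le(\la v)^{2-q}$,
\[
V_t+f(V_x)\le\Psi'(F)\Big(\gamma\,v^{2-q}/t-A(2-2/q)t^{1-2/q}f(v)\Big).
\]
In this region $F(\tau,y)$ is bounded, so $c\le\Psi'(F)\le1$. Hence $V_t+f(V_x)\le LV$ for suitable $\gamma$ and $A$. Lemma \ref{comparison}, applied before and after $t=\la^{2q-2}$, gives $V\le U$.

Finally take $a=1/(2\la)$ and $s=c_1a^{-q}$. From $F(\tau,y)\ge ay-\tau f(a)$ we obtain \eqref{line} with
\[
h=(2^{-1}-2^{-q})g(s)-ar(t_0)-As^{2-2/q}f(a)\asymp\la^{q-2}\log\la .\qedhere
\]
\end{proof}

\section{Changing sign solutions}\label{sec.sign}

Put
\[
k=\frac\kappa{1+\kappa},\qquad\Delta(\la)=\la^{-k}\Big(1+\int_1^\la\rho^{k-1}\delta(\rho)\,d\rho\Big).
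\]
By Lemma \ref{delta}, $\Delta(\la)\to0$. For large $\la$ we also have $\delta(\la)\le C\Delta(\la)$, and $\Delta(\la')\asymp\Delta(\la)$ if $\la\le\la'\le2\la$.

\begin{theorem}\label{general}
Assume \eqref{T}, and let $\varphi\in L^1(\rr)$ have mass $M>0$. Then $E_p(t)\le C\Delta(t^{1/q})$ for $1\le p<\infty$ and all large $t$.
\end{theorem}

This contains the sufficiency part of Theorem \ref{criterion}. Inserting the bound $\delta(\rho)=O(\RR_b(\rho^q))$ in the definition of $\Delta$ gives the three cases of Theorem \ref{main}(i). In the proof we use \eqref{kappa} in the equivalent form
\begin{equation}\label{tangent}
(1+\kappa)\kappa^{q-1}=(1+\kappa^q)/q .
\end{equation}

\begin{proof}
The barrier is a straight line issued from the graph of $-F$. Where that graph has slope $-1/\la$, the line has slope $\kappa/\la$. A dot will denote $\la\,d/d\la$.

\step{Step I. Construction of the barrier.} The function $d(\la)=\la^{-2}\int_\la^{2\la}\rho\,\delta(\rho)\,d\rho$ is $C^1$, with $d\asymp\delta$ and $|\dot d|\le Cd$. Since $\rho\,\delta(\rho)$ is nondecreasing, $d\ge\delta$. Let $K=q'N$, and let $C_1$ be the corresponding constant in Proposition \ref{upper}. Given a large $A$, choose $\la_0$ so large that $d\le1$ and $Ad\le kK$ on $[\la_0,\infty)$. Define $H$ by
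\[
\dot H+kH=Ad,\qquad H(\la_0)=K .
\]
Then $d\le H\le K$, because $d$ is a subsolution and $K$ a supersolution of this equation. Solving it gives $H\le C\Delta$.

We parametrize time by $t=\la^qH(\la)$. This is legitimate since $t\to\infty$ and
\[
0<\dot t=\la^q\big((q-k)H+Ad\big)\le qK\la^q .
\]
We claim that, for $\la\ge\la_0$,
\begin{equation}\label{barrier}
U\ge V:=\Psi(\ell),\qquad\ell=\frac\kappa\la(x-\la H)-\frac H{q'}-C_1d .
\end{equation}

For $x\le\la H$, Proposition \ref{upper} and $F(t,\la H)=H/q'$ give
\[
U(t,x)\ge-\tilde U(t,\la H)\ge-H/q'-C_1d\ge\ell .
\]
As $U\ge-N$, we get $U\ge V$ there. For $x\ge r_N(t)$, \eqref{onesided} gives $U\ge M/2\ge V$ if $\la_0$ is large. At $\la=\la_0$ these two regions cover the line, since $\la_0K=r_N(K\la_0^q)$.

It remains to check the differential inequality for $\la H<x<r_N(t)$. There $-N-C_1\le\ell\le\kappa K$, so $\Psi'(\ell)\ge c$ with $c$ independent of $A$. Since $x/\la>H$,
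\begin{align*}
\dot t\,\big(\ell_t+f(\ell_x)\big)
&=-\frac{\kappa x}\la-\Big(\kappa+\frac1{q'}\Big)\dot H-C_1\dot d+\kappa^q\Big(H+\frac{\dot H}q\Big)\\
&\le-(\kappa-\kappa^q)H-\Big(\kappa+\frac1{q'}-\frac{\kappa^q}q\Big)\dot H+Cd .
\end{align*}
By \eqref{tangent}, the last bracket equals $c_3:=(1+\kappa)(1-\kappa^{q-1})>0$. Moreover $\kappa-\kappa^q=c_3k$. So the right side is $-(c_3A-C)d$. By \eqref{chain}, for large $A$,
\[
V_t+f(V_x)\le-cA\la^{-q}d,\qquad\text{whereas}\qquad|LV|\le C\la^{-q}\eps(\la)\le C\la^{-q}d .
\]
These constants do not depend on $A$. Fixing $A$ large, we obtain \eqref{barrier} from Lemma \ref{comparison}.

\step{Step II. The region behind the shock.} Let $a=\kappa/\la$ and $s=\la^qH(\la)$. As $H\to0$, we have $s\le c_1a^{-q}$ for large $\la$. By \eqref{barrier}, \eqref{line} holds with $h=-C\Delta(\la)$. From now on $t=q'Ma^{-q}$ is an arbitrary large time and $\Delta=\Delta(t^{1/q})$. Lemma \ref{transport} gives
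\begin{equation}\label{front}
U(t,x)\ge M+\min\{0,\ a(x-r(t))-C\Delta\}-C\zeta(1/a).
\end{equation}
In particular $\int_{r(t)}^\infty u(t)=M-U(t,r(t))\le C\Delta$.

On $(-\infty,r(t))$ we have $w_M=F_x$ and $u\le\tilde u$. So, by \eqref{onesided},
\begin{equation}\label{behind}
\int_{-\infty}^{r(t)}|u-w_M|(t)=2\int_{-\infty}^{r(t)}(u-w_M)^+(t)+M-U(t,r(t))\le C\Delta .
\end{equation}
Since $|u|=u+2u^-$, it only remains to prove that $\int_{r(t)}^\infty u^-(t)\le C\Delta$.

\step{Step III. The negative mass tends to zero.} The function $n(t)=\int_\rr u^-(t)$ decreases to a limit $n_\infty$. Fix $t_1>0$ and let $\bar u$ be the solution with datum $u^-(t_1)$. By comparison, $u^-(t)\le\bar u(t-t_1)$ for $t\ge t_1$, and the difference has integral $n(t_1)-n(t)$. Hence \eqref{behind} gives
\[
\int_{-\infty}^{r(t)}\bar u(t-t_1)\le C\Delta+n(t_1)-n(t).
\]
By Proposition \ref{L1} applied to $\bar u$, the left side tends to $\min\{M,n(t_1)\}$. Thus $\min\{M,n(t_1)\}\le n(t_1)-n_\infty$. Letting $t_1\to\infty$ shows that $n_\infty=0$.

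\step{Step IV. The region ahead of the shock.} Fix $t_1$ with $n(t_1)\le M/2$. Apply \eqref{tail} to $\bar u$ at time $t-t_1$, with $x=r(t)$ and $R=M/(2a)$. By \eqref{top} the middle term vanishes. For large $t$, \eqref{early} then gives
\[
\int_{r(t)}^\infty u^-(t)\le\int_{M/(2a)}^\infty\tilde u(t_1)+C\eps(1/a)\le C\zeta(1/a)\le C\Delta .
\]
Therefore $E_1(t)\le C\Delta$, and \eqref{holder} covers $p>1$.
\end{proof}

\section{Optimality}\label{sec.optimal}

\subsection{Necessity of the tail condition}
We complete the proof of Theorem \ref{criterion}. Assume that $E_p(t)\to0$ for one value of $p$, and put $u_\la(t,x)=\la u(\la^qt,\la x)$. Then
\[
d_\la:=\sup_{1\le t\le2}\|u_\la(t)-w_M(t)\|_{L^p(\rr)}\to0 .
\]
The function $u_\la$ satisfies \eqref{weak} for the operator $L_\la$ with kernel $\la^{q+1}J(\la z)$, while $w_M$ satisfies it without diffusion. For a Schwartz function $\psi$, Minkowski's inequality bounds every Lebesgue norm of $L_\la\psi$ by $C\eps(\la)$. Subtracting the two weak formulations and using \eqref{sup}, we get
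\begin{equation}\label{nec}
\Big|\int_1^2\!\!\int_\rr w_ML_\la\psi\Big|\le Cd_\la\big(1+\eps(\la)\big).
\end{equation}

Let $\xi_0=1/(2r(2))$. For $1\le t\le2$ and $|\xi|\le2\xi_0$ we have $\operatorname{Re}\widehat{w_M}(t,\xi)\ge M/2$. Choose $\hat\psi$ smooth, even, nonnegative, supported in $[-2\xi_0,2\xi_0]$ and equal to one on $[-\xi_0,\xi_0]$. By Plancherel's identity,
\[
-\int_\rr w_M(t)L_\la\psi\ge c\la^q\int_\rr\int_0^{\xi_0}\big(1-\cos(\xi z/\la)\big)\,d\xi\,J(z)\,dz\ge c\,\eps(\la).
\]
With \eqref{nec} this forces $\eps(\la)\to0$, which is \eqref{T}.\qed

\subsection{Slowly converging solutions}
We prove Theorem \ref{main}(ii) by smoothing an inviscid solution with a contact discontinuity into a supersolution. The two examples correspond to $B=0$ and $B=1$ below.

Put $\theta=\kappa^{q-1}$. By \eqref{kappa},
\[
1/\theta=q+(q-1)\kappa=(q-k)(1+\kappa).
\]
As $\kappa<b_*$, we have $1/2<\theta<1/q$ and $k<2-q$. Fix $\nu>0$ with
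\begin{equation}\label{nu}
8\nu<2\theta-1,\qquad q\nu<2-q-k .
\end{equation}
Throughout the construction $t$ is large.

\step{Step I. The positive wave.} For $0<\xi\le\xi_1$, with $\xi_1$ small and fixed, set
\[
H(t,\xi)=\xi^k\big(1+t^{-\nu}+B\log(1/\xi)\big),\qquad X(t,\xi)=t\xi^{q-1}+H_\xi(t,\xi).
\]
Then $X_\xi=(q-1)\xi^{q-2}(t-Y)$, where $Y=-\xi^{2-q}H_{\xi\xi}/(q-1)$. Direct differentiation gives
\[
Y\asymp\xi^{k-q}\log^B(1/\xi),\qquad-\xi Y_\xi\asymp Y,\qquad H_\xi\asymp\xi^{q-1}Y .
\]
So the equation $Y=t$ has a unique root $\xi_c(t)\asymp(t^{-1}\log^Bt)^{\theta(1+\kappa)}$, and
\begin{equation}\label{X}
X\asymp t\xi^{q-1},\qquad X_\xi\asymp t\xi^{q-2}(1-\xi_c/\xi)\qquad\text{for }\xi_c\le\xi\le\xi_1 .
\end{equation}
Put $x_c=X(t,\xi_c)$, $a_c=\xi_c/\kappa$ and $m=ta_c^q\asymp a_cx_c$. Up to nonnegative powers of $\log t$, the quantities $x_c$ and $m$ are of order $t^\theta$ and $t^{-\kappa\theta}$.

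For $x_c\le x\le X(t,\xi_1)$ let $\xi=\xi(t,x)\ge\xi_c$ solve $X(t,\xi)=x$, and define
\[
P(t,x)=\xi x-tf(\xi)-H(t,\xi).
\]
For $x>x_c$ this function is smooth, and
\begin{equation}\label{P}
P_x=\xi,\qquad P_{xx}=1/X_\xi,\qquad P_t+f(P_x)=\nu t^{-1-\nu}\xi^k .
\end{equation}

\step{Step II. The negative wave.} Let $G(a)=B(\kappa a)^k/k$ and
\[
Z(\tau,x)=\max_{a\ge0}\{ax-\tau f(a)+G(a)\},\qquad Q(t,x)=-Z(t+t^{1-3\nu},x).
\]
The function $Z$ is $C^2$, convex and nondecreasing in $x$, and $Z_\tau+f(Z_x)=0$. Hence $Q$ is concave in $x$, and
\begin{equation}\label{Q}
Q_t+f(Q_x)=(1-3\nu)t^{-3\nu}f(|Q_x|).
\end{equation}
For $x>0$ the slope $a=Z_x$ is the unique positive root of $x=\tau a^{q-1}-G'(a)$. For $x<0$ we have $0\le Z\le CB|x|^{-\kappa}$.

We check that the two waves meet at $x_c$. From $H-\xi H_\xi/k=G(\xi/\kappa)$ and \eqref{tangent} we get the identity
\[
(\xi+a)X(t,\xi)=tf(\xi)+H(t,\xi)+tf(a)-G(a),\qquad a=\xi/\kappa .
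\]
Differentiate it at $\xi=\xi_c$, where $X_\xi=0$. This gives $x_c=ta_c^{q-1}-G'(a_c)$, that is, $Z_x(t,x_c)=a_c$. The identity itself then says that $P(t,x_c)=-Z(t,x_c)$.

For $t\le\tau\le2t$ and $x_c/2\le x\le3x_c$, the equation for the slope and the concavity of $G$ give
\begin{equation}\label{Z}
Z_x\asymp a_c,\qquad0\le Z_{xx}\le Ca_c/x_c,\qquad|Z_{x\tau}|\le Ca_c/t .
\end{equation}
It follows that $(Q-P)(t,x_c)\asymp mt^{-3\nu}$.

\step{Step III. Gluing.} Let $\omega=t^{-\kappa\theta-4\nu}$, so that $t^{-5\nu}\le\omega/m\le Ct^{-4\nu}$. The difference $P-Q$ increases in $x$, with slope comparable to $a_c$ on $[x_c,3x_c]$. So in the layer $\{|P-Q|\le\omega\}$ we have $x-x_c\asymp t^{-3\nu}x_c$. By \eqref{X}, $\xi/\xi_c-1\asymp t^{-3\nu/2}$ there. With \eqref{Z} this yields
\begin{equation}\label{layer}
\begin{aligned}
|P_x+\kappa Q_x|&\le Ca_ct^{-3\nu/2}&&\text{in the layer},\\
P_{xx}&\le Ct^{3\nu/2}a_c/x_c&&\text{if }P-Q\ge-\omega\text{ and }x\le3x_c .
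\end{aligned}
\end{equation}

Fix a smooth convex function $\Theta$ with $\Theta(y)=y^+$ for $|y|\ge1$. Define
\[
W=Q\quad\text{for }x\le x_c,\qquad W=Q+\omega\,\Theta\Big(\frac{P-Q}\omega\Big)\quad\text{for }x_c\le x\le X(t,\xi_1).
\]
Then $W$ is of class $C^{1,2}$. It equals $Q$ to the left of the layer and $P$ to its right. Since $P\ge t\xi^q/q'-C$, the inequality $W\le M$ with $x\ge x_c$ forces $\xi\le Ct^{-1/q}$ and $x\le Ct^{1/q}$. So $V=\min\{M,W\}$, extended by $M$ to the right, is continuous and bounded.

\step{Step IV. The differential inequality.} We show that $V_t+f(V_x)\ge LV$ wherever $V<M$. At such points $LV\le LW\le C\sup(W_{xx})^+$, where the supremum is taken over an interval of fixed length centred at $x$.

If $x\le x_c/2$, then $W=Q$ is concave on this interval, and \eqref{Q} suffices.

If $x\ge2x_c$, then $W=P$ on this interval. By \eqref{X}, \eqref{P} and \eqref{nu},
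\[
LW\le C\xi^{2-q}/t\le C\xi^kt^{-1-(2-q-k)/q}\le W_t+f(W_x).
\]

Let now $x_c/2\le x\le2x_c$. Put $\mu=\Theta'((P-Q)/\omega)\in[0,1]$, with $\mu=0$ for $x\le x_c$. Then
\begin{gather*}
W_t+f(W_x)=(1-\mu)\big(Q_t+f(Q_x)\big)+\mu\big(P_t+f(P_x)\big)+\Gamma(P_x)+O(\omega/t),\\
\Gamma(y):=f\big((1-\mu)Q_x+\mu y\big)-(1-\mu)f(Q_x)-\mu f(y).
\end{gather*}
For $a>0$, the graph of $f$ lies above its chord on $[-a,\kappa a]$. Indeed, on $[0,\kappa a]$ the function $f$ is convex and the chord is a tangent, while on $[-a,0]$ it is concave and lies above the chord at both ends. Hence $\Gamma(-\kappa Q_x)\ge0$.

Outside the layer $\Gamma=0$. Inside it, $|\Gamma'|\le C\mu a_c^{q-1}$ between $-\kappa Q_x$ and $P_x$, so \eqref{layer} gives $\Gamma(P_x)\ge-C\mu a_c^qt^{-3\nu/2}$. Using \eqref{P}, \eqref{Q} and $\xi^k/t\ge ca_c^q/\log t$, we obtain
\[
W_t+f(W_x)\ge a_c^q\Big(c(1-\mu)t^{-3\nu}+\frac{c\mu t^{-\nu}}{\log t}-C\mu t^{-3\nu/2}-Ct^{-4\nu}\Big)\ge ca_c^qt^{-3\nu}.
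\]
On the other hand, for $x\le3x_c$,
\[
W_{xx}\le\mu P_{xx}+Ca_c^2/\omega\le Ct^{5\nu}a_c/x_c\le Ca_c^qt^{5\nu+1-2\theta}.
\]
By \eqref{nu} this is $o(a_c^qt^{-3\nu})$. The differential inequality therefore holds for $t\ge t_0$, with $t_0$ large.

\step{Step V. Conclusion.} Take $\varphi=V_x(t_0,\cdot)$. It is bounded, has mass $M$ and vanishes for large $x$. It has compact support if $B=0$, and $\eta(R)\le CR^{-\kappa}$ if $B=1$. Moreover $\int\varphi^-\le|Q(t_0,2x_c(t_0))|\le Cm(t_0)$, which is as small as we wish.

By Lemma \ref{comparison}, first $U\le M$ and then $U(t,x)\le V(t+t_0,x)$. For large $t$ the point $(t+t_0,r(t))$ lies to the right of the layer, and $\xi\asymp t^{-1/q}$ there. Put $h=t^{-k/q}\log^Bt$. Then
\[
U(t,r(t))\le\xi r(t)-tf(\xi)-H(t+t_0,\xi)\le F(t,r(t))-ch=M-ch .
\]
By Lemma \ref{delta}, $\Delta(t^{1/q})\le Ch$ and $\zeta(\la)=o(\la^{-k})$. So \eqref{front} gives $U(t,r(t)+Cht^{1/q})\ge M-o(h)$. Thus $u(t)$ has integral at least $ch/2$ over the interval $(r(t),r(t)+Cht^{1/q})$, on which $w_M(t)$ vanishes. By \eqref{holder}, $E_p(t)\ge ch$. Theorem \ref{general} gives $E_p(t)\le Ch$, and Theorem \ref{main} is proved.\qed

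\end{document}
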